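\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bF}{\mathbf{F}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title[A contraction principle for the volume spectrum]{A contraction principle for the volume spectrum and the widths of fiber bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Gaspar proved that the widths of a fiber bundle $\pi\colon E\to B$ which is a Riemannian submersion obey
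\[
\omega_p(E,g_E)\le\Big(\sup_{b\in B}\vol_{g_E}(\pi^{-1}(b))\Big)\,\omega_p(B,g_B).
\]
We give a short proof from two properties of $\pi$: it does not increase distances, and taking preimages multiplies volume by at most the volume of the largest fiber. The one estimate needed is the chain rule for smooth functions. The proof does not use the lifting of currents, Allen--Cahn theory or bundle charts, and it applies to every map with these two properties.
\end{abstract}

\maketitle

\section{Introduction}

The volume spectrum $\{\omega_p(M,g)\}_{p\ge1}$ of a closed Riemannian manifold goes back to Gromov \cite{Gro} and Guth \cite{Guth}. It is defined by a min-max procedure modeled on the one for Laplace eigenvalues, with hypersurfaces in place of functions and area in place of the Rayleigh quotient. It satisfies a Weyl law, proved by Liokumovich--Marques--Neves \cite{LMN}, and it underlies the work of Marques--Neves \cite{MN17}, Irie--Marques--Neves \cite{IMN} and Song \cite{Song} on Yau's conjecture.

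Few widths are known exactly. The whole spectrum has been found for some surfaces, among them the round sphere (Chodosh--Mantoulidis \cite{CM}) and flat tori (Sun \cite{Sun}). The following theorem of Chen and Gaspar \cite[Theorem A]{CG} carries such information to higher dimensions. It has been applied to Berger spheres and to products of spheres \cite{CG,BL1,BL2}. Throughout, $E$, $B$, $M$ and $N$ are closed and connected. They need not be orientable, and fibers need not be connected.

\begin{thmA}[Chen--Gaspar]
If a fiber bundle $\pi\colon(E,g_E)\to(B,g_B)$ is a Riemannian submersion, then for every $p\ge1$,
\[
\omega_p(E,g_E)\le\Big(\sup_{b\in B}\vol_{g_E}(\pi^{-1}(b))\Big)\,\omega_p(B,g_B).
\]
\end{thmA}

There are two proofs in \cite{CG}. The first lifts currents by the dual of fiber integration. It needs comass estimates, results of Brothers \cite{Bro} on the rectifiability of the lift, and a reduction modulo $2$. The second pulls back Sobolev functions to compare Allen--Cahn widths. It then appeals to the theorem of Gaspar--Guaraco \cite{GG} and Dey \cite{Dey} that these widths, suitably normalized, converge to $\omega_p$.

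The simplest earlier argument we know, and the closest to ours, is due to Batista and Lima \cite[Section 3.3]{BL1}. It is written for principal circle bundles over surfaces, with fibers of constant length. They lift a cycle $\partial\Omega$ to $\partial(\pi^{-1}\Omega)$ and note that this preserves sweepouts, because preimages commute with complements. To control the mass, they compute the perimeter measure of $\pi^{-1}\Omega$ by disintegrating it along the fibers in bundle charts.

We keep their lift and dispense with the computation. Perimeter is a limit of the integrals $\int|\nabla u|$ of smooth functions, and for these the required bound is the chain rule. So the boundary of $\pi^{-1}\Omega$ and its perimeter measure never have to be identified. The bundle structure then plays no role, and the proof gives a more general statement.

\begin{thmB}
Let $f\colon M\to N$ be a $1$-Lipschitz map between Riemannian manifolds, and let $V>0$ be such that
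\begin{equation}\label{eq:vol}
\vol(f^{-1}A)\le V\vol(A)\qquad\text{for every Borel set }A\subset N.
\end{equation}
Then $\omega_p(M)\le V\,\omega_p(N)$ for every $p\ge1$.
\end{thmB}

Theorem B is a counterpart, for the volume spectrum, of E.~Milman's contraction principle for Laplace eigenvalues \cite{Mil}. The estimate behind it is the one commonly used to transport isoperimetric inequalities by Lipschitz maps. It is also the $W^{1,1}$ version of the estimate in the second proof of \cite{CG}. Used in $W^{1,1}$, it applies to the cycles themselves, so no comparison of min-max theories is needed.

As a complement, we record that the fiber volume can be kept as a weight.

\begin{corC}
In the setting of Theorem A, put $v(b)=\vol_{g_E}(\pi^{-1}(b))$ and suppose $n=\dim B\ge2$. Then $\omega_p(E,g_E)\le\omega_p\big(B,v^{2/(n-1)}g_B\big)$ for every $p\ge1$.
\end{corC}

This conformal metric is the one Hsiang and Lawson \cite{HL} use on orbit spaces. For isometric group actions, a related comparison with the widths of the quotient appears in Caju--Gaspar--Marx-Kuo \cite[Section 3.3]{CGM}.

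\subsection*{Organization}
Section \ref{sec:prelim} recalls the definitions of perimeter and of the widths. Section \ref{sec:proof} contains the entire proof of Theorems A and B. Section \ref{sec:weight}, on which that proof does not depend, proves Corollary C and covers the convention in which sweepouts are $\bF$-continuous.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sets of finite perimeter}
Integrals are taken with respect to Riemannian volume unless another measure is shown. The perimeter of a Borel set $\Omega\subset M$ in an open set $U$ is
\[
\Per(\Omega;U)=\sup\Big\{\int_\Omega\dv Y\ :\ Y\text{ a smooth vector field compactly supported in }U,\ |Y|\le1\Big\}.
\]
Let $\cC(M)$ be the space of Borel sets with $\Per(\Omega;M)<\infty$, modulo null sets, with the distance $\vol(\Omega\triangle\Omega')$. For $\Omega\in\cC(M)$, the set function $\Per(\Omega;\cdot)$ extends to a finite Radon measure $\|\partial\Omega\|$. We use two standard facts.

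\begin{enumerate}
\item[(P1)] \emph{Lower semicontinuity.} If Lipschitz functions $w_j$ converge to $\chi_\Omega$ in $L^1(M)$, then $\Per(\Omega;U)\le\liminf_j\int_U|\nabla w_j|$ for every open $U$. This follows by integrating by parts in the definition.
\item[(P2)] \emph{Smooth approximation} \cite[Proposition 1.4]{MPPP}. If $\Omega\in\cC(M)$, there are smooth functions $u_j\to\chi_\Omega$ in $L^1(M)$ with $\int_M|\nabla u_j|\to\Per(\Omega;M)$.
\end{enumerate}

For a sequence as in (P2), applying (P1) to the complement of a closed set $K$ gives
\begin{equation}\label{eq:closed}
\limsup_j\int_K|\nabla u_j|\le\|\partial\Omega\|(K).
\end{equation}

\subsection{Cycles and sweepouts}
Let $\cZ(M)=\{\partial\Omega:\Omega\in\cC(M)\}$ be the space of mod $2$ boundaries with the flat topology. This is the component of zero among mod $2$ cycles of codimension one. The mass measure of $\partial\Omega$ is $\|\partial\Omega\|$, and $\bM(\partial\Omega)=\Per(\Omega;M)$. The topology of this space is described as follows \cite[Section 5]{MN21}.

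\begin{enumerate}
\item[(Z)] The map $\partial\colon\cC(M)\to\cZ(M)$ is a double cover with deck transformation $\Omega\mapsto M\setminus\Omega$. The generator $\bar\lambda_M$ of $H^1(\cZ(M);\Z_2)=\Z_2$ is the class of this cover: it is nonzero on a loop exactly when a lift of the loop joins a set to its complement.
\end{enumerate}

\begin{defi}[{\cite[Section 4]{MN17}}]\label{def:width}
A continuous map $\Phi\colon X\to\cZ(M)$ from a finite cubical complex is a \emph{$p$-sweepout} if $(\Phi^*\bar\lambda_M)^p\ne0$ in $H^p(X;\Z_2)$. It has \emph{no concentration of mass} if
\[
\mathbf m(\Phi,r):=\sup_{x\in X,\ y\in M}\|\Phi(x)\|(B_r(y))\longrightarrow0\qquad\text{as }r\to0.
\]
With $\cP_p(M)$ the set of $p$-sweepouts that have no concentration of mass, the \emph{$p$-width} is
\[
\omega_p(M)=\inf_{\Phi\in\cP_p(M)}\ \sup_{x\in X}\bM(\Phi(x)).
\]
\end{defi}

\section{Preimages and upper bounds for the volume spectrum}\label{sec:proof}

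Let $f$ and $V$ be as in Theorem B. In terms of functions, \eqref{eq:vol} says that
\begin{equation}\label{eq:int}
\int_M h\circ f\le V\int_N h\qquad\text{for every Borel function }h\ge0.
\end{equation}

\begin{lem}\label{lem:per}
For every $\Omega\in\cC(N)$ and every open set $U\subset N$,
\[
\Per(f^{-1}\Omega;f^{-1}U)\le V\,\|\partial\Omega\|(\overline U).
\]
In particular, $f^{-1}\Omega\in\cC(M)$ and $\bM(\partial f^{-1}\Omega)\le V\,\bM(\partial\Omega)$.
\end{lem}

\begin{proof}
Take $u_j\to\chi_\Omega$ as in (P2). By \eqref{eq:int} with $h=|u_j-\chi_\Omega|$, we have $u_j\circ f\to\chi_{f^{-1}\Omega}$ in $L^1(M)$. Since $f$ is $1$-Lipschitz, the chain rule gives $|\nabla(u_j\circ f)|\le|\nabla u_j|\circ f$ almost everywhere. Now (P1), \eqref{eq:int} and \eqref{eq:closed}, in this order, give
\[
\Per(f^{-1}\Omega;f^{-1}U)\le\liminf_j\int_{f^{-1}U}|\nabla u_j|\circ f\le V\liminf_j\int_U|\nabla u_j|\le V\,\|\partial\Omega\|(\overline U).\qedhere
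\]
\end{proof}

The next step is formal, and follows Batista--Lima \cite{BL1}.

\begin{prop}\label{prop:sweep}
The formula $f^\sharp(\partial\Omega)=\partial(f^{-1}\Omega)$ defines a continuous map $f^\sharp\colon\cZ(N)\to\cZ(M)$. If $\Phi\in\cP_p(N)$, then $f^\sharp\circ\Phi\in\cP_p(M)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:per} and by \eqref{eq:vol} with $A=\Omega\triangle\Omega'$, taking preimages is a well-defined continuous map $\cC(N)\to\cC(M)$. It commutes with complements, so by (Z) it descends to a continuous map $f^\sharp$. It sends closed paths to closed paths, and paths joining complementary sets to paths joining complementary sets. Hence $(f^\sharp)^*\bar\lambda_M=\bar\lambda_N$, and $f^\sharp\circ\Phi$ is a $p$-sweepout. Finally, $B_r(y)\subset f^{-1}B_r(f(y))$, so Lemma \ref{lem:per} gives $\mathbf m(f^\sharp\circ\Phi,r)\le V\,\mathbf m(\Phi,2r)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
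For every $\Phi\in\cP_p(N)$, Proposition \ref{prop:sweep} and Lemma \ref{lem:per} give
\[
\omega_p(M)\le\sup_x\bM(f^\sharp\Phi(x))\le V\sup_x\bM(\Phi(x)).
\]
Take the infimum over $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem A]
A Riemannian submersion has $|d\pi|\le1$, so it is $1$-Lipschitz. Its coarea Jacobian is $1$, so with $v(b)=\vol_{g_E}(\pi^{-1}(b))$ the coarea formula reads
\begin{equation}\label{eq:fubini}
\int_E h\circ\pi=\int_B v\,h .
\end{equation}
Thus \eqref{eq:vol} holds with $V=\sup_Bv$, and Theorem B applies.
\end{proof}

\section{The $\bF$-metric and a weighted bound}\label{sec:weight}

Sweepouts are sometimes required to be continuous in the finer $\bF$-metric, as in \cite{MN21} and in the first half of \cite[Definition 1]{CG}. The two conventions are related by the interpolation theorems of \cite[Section 3]{MN17}. We check directly that Theorem A holds under this convention too, so that those theorems are not needed for either one.

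Recall that $\bF$-convergence of cycles means flat convergence together with convergence of the associated varifolds. It is equivalent to flat convergence together with convergence of the masses \cite[2.1(20)]{Pitts}. Let $\pi$ be as in Theorem A, and note that $v$ is smooth and positive.

\begin{prop}\label{prop:exact}
For every $T\in\cZ(B)$ we have $\bM(\pi^\sharp T)=\int_Bv\,d\|T\|$. Consequently, $\pi^\sharp$ is continuous in the $\bF$-metric.
\end{prop}

\begin{proof}
Write $T=\partial\Omega$ and take $u_j$ as in (P2). By \eqref{eq:closed} and the convergence of total masses, the measures $|\nabla u_j|\,d\!\vol$ converge weakly to $\|T\|$. As in Lemma \ref{lem:per}, with \eqref{eq:fubini} in place of \eqref{eq:int},
\[
\bM(\pi^\sharp T)\le\lim_j\int_Bv\,|\nabla u_j|=\int_Bv\,d\|T\|.
\]
Conversely, let $Y$ be a smooth vector field on $B$ with $|Y|\le1$, and let $\tilde Y$ be its horizontal lift, so that $|\tilde Y|\le1$. Integration by parts and \eqref{eq:fubini} give
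\[
\int_E(u_j\circ\pi)\dv\tilde Y=-\int_Bv\,\langle\nabla u_j,Y\rangle=\int_Bu_j\dv(vY).
\]
Letting $j\to\infty$, we obtain
\[
\bM(\pi^\sharp T)\ge\int_\Omega\dv(vY)=\int_Bv\,\langle Y,\nu\rangle\,d\|T\|,
\]
where $\nu$ is the measure-theoretic outer unit normal of $\Omega$. The supremum of the right side over $Y$ is $\int_Bv\,d\|T\|$, which proves the identity.

If $T_i\to T$ in the $\bF$-metric, then $\|T_i\|\to\|T\|$ weakly, so $\bM(\pi^\sharp T_i)\to\bM(\pi^\sharp T)$. By Proposition \ref{prop:sweep}, $\pi^\sharp T_i\to\pi^\sharp T$ in the flat topology. The convergence therefore holds in the $\bF$-metric.
\end{proof}

Thus $\pi^\sharp$ preserves $\bF$-continuous sweepouts, and the proof in Section \ref{sec:proof} applies to them unchanged.

\begin{proof}[Proof of Corollary C]
The mass of $T$ in the metric $\hat g=v^{2/(n-1)}g_B$ is $\int_Bv\,d\|T\|$, which equals $\bM(\pi^\sharp T)$ by Proposition \ref{prop:exact}. The class $\cP_p(B)$ is the same for $g_B$ and $\hat g$, since these metrics are bi-Lipschitz equivalent. By Proposition \ref{prop:sweep}, $\omega_p(E,g_E)\le\sup_x\bM_{\hat g}(\Phi(x))$ for every $\Phi\in\cP_p(B)$. Take the infimum over $\Phi$.
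\end{proof}

\end{document}
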